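# Top quark pair production with any number of equal-helicity gluons at one loop

Claude

*Autonomous unpublished manuscript*

**Abstract.** The one-loop QCD amplitude for a top quark pair and $n$ gluons of equal helicity is derived for every $n\ge2$. The result is exact in the top mass and in the number of colours. It holds for all top spins and includes light and heavy quark loops and all rational terms. For $n=4$ it gives analytically a helicity sector of the virtual corrections to $t\bar tjj$ production, and it extends this sector to any number of jets.

## 1. Introduction

Next-to-leading order (NLO) predictions for heavy quark pairs date back to 1988 [1], and each additional jet has since required a new calculation. The $t\bar tj$ result [2] was followed by $t\bar tb\bar b$ [3] and $t\bar tjj$ [4]. The last two are summarized in Worek's report [5], which is our starting point. Top decays have been added to $t\bar tjj$ [6], and $t\bar tjjj$ has been computed at NLO [7]. Analytic two-loop amplitudes are now available for $t\bar t$ and, at leading colour, for $t\bar tj$ [8].

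For two or more jets, the virtual corrections in these predictions are obtained numerically. Analytic one-loop helicity amplitudes for a top pair and gluons were given by Badger, Sattler and Yundin for two gluons [9,10], and by Badger et al. for three [11]. These are the closest earlier results. Formulae for arbitrary multiplicity exist for massive quarks at tree level [12] and for massless external partons at one loop [13,14]. We know of no one-loop formula with an external massive quark pair. One obstacle is that on-shell bubbles and tadpoles are not fixed by ordinary unitarity cuts [15].

Here we obtain such a formula for $0\to t\bar t\,g^+\cdots g^+$. Parity gives the all-minus case. These amplitudes are nonzero at tree level, so they contribute at NLO. The improvement on [5,7,11] lies in the analytic form and the unlimited multiplicity. We do not treat mixed gluon helicities or external light quarks, and we compute no cross sections.

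## 2. Theoretical framework

We use the background field method [16], in which equal-helicity gluons form a self-dual field [17]. In such a field the spinor and vector propagators follow from the scalar one [18]. Our propagators are massive analogues of Mahlon's doubly off-shell currents [13], built from the matrices that appear in the tree amplitudes of [12]. For the top quark we use the second-order formalism [19].

*Conventions.* The momenta $p,\bar p,k_1,\dots,k_n$ are outgoing and generic, with $p^2=\bar p^2=m^2$. Slashes are omitted in spinor strings, and $\langle ij\rangle[ji]=2k_i\cdot k_j$. With $\omega$ the projector on angle spinors, the top spins enter through $\langle U|=\bar u(p)\omega$ and $|V\rangle=\omega v(\bar p)$.

The generators obey ${\rm tr}\,T^aT^b=\delta^{ab}$ and $[T^c,T^b]=T^a(\mathbf T^c)_{ab}$. There are $n_l$ massless flavours. A factor $g^n$ is omitted.

We work in the four-dimensional helicity scheme. The loop momentum has a four-dimensional part $\ell$ and a remainder of square $-\mu^2$. We write
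$$\int=\frac{\mu_R^{2\epsilon}}{\Gamma(1+\epsilon)}\int\frac{d^{4-2\epsilon}\ell}{i\pi^{2-\epsilon}},\qquad \kappa=\frac{g^2(4\pi)^\epsilon\Gamma(1+\epsilon)}{32\pi^2},\qquad N_\epsilon=\frac1\epsilon+\ln\frac{\mu_R^2}{m^2}.$$

Fix a reference spinor $\eta$ and scale the gluon spinors so that $\langle\eta j\rangle=1$. The amplitude for unscaled spinors carries an extra factor $\prod_j\langle\eta j\rangle^{-2}$. The Schouten identity becomes
$$|i\rangle-|j\rangle=\langle ij\rangle|\eta\rangle,\qquad \langle ij\rangle+\langle jk\rangle=\langle ik\rangle,\qquad \omega=|i\rangle\langle\eta|-|\eta\rangle\langle i| .\tag{1}$$

*The background.* A word $w$ is an ordered list of distinct gluons, which we relabel $1,\dots,r$. Its total momentum is $K_w$, and $\delta_w$ is 1 for the empty word and 0 otherwise. For an operator $O$, we denote by $O(w)$ the coefficient of the ordered colour product $T^w$. The momenta along a line, from left to right, are $\ell_a=\ell_0+k_1+\dots+k_a$, and $K_{ab}=\ell_b-\ell_a$.

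The covariant momentum is $\Pi=i\partial+A$, where $A$ is the Berends–Giele current
$$A^\mu(w)=C\sum_je_j^\mu,\qquad e_j^\mu=\tfrac12\langle\eta|\gamma^\mu|j],\qquad C=C(w)=\frac1{\langle12\rangle\cdots\langle r-1\;r\rangle}.\tag{2}$$
Splitting a word after its $k$th letter multiplies $C$ by $\langle k\;k+1\rangle$, so sums over splittings telescope by (1). In particular,
$$(\not\Pi^2-\Pi^2)(w)\,\omega=C\,|\eta\rangle\sum_{i<j}[ij]\big(\langle j|-\langle i|+\langle ij\rangle\langle\eta|\big)=0,$$
which is the self-duality condition.

*Propagators.* Let $G=(\Pi^2-M^2)^{-1}$, and let $\Delta=(\not\Pi^2-M^2)^{-1}$ act on square spinors. Self-duality gives
$$\not\Pi\Delta=G\not\Pi,\qquad \Delta\not\Pi=\not\Pi G,\qquad M^2\Delta=\not\Pi G\not\Pi-1,\qquad \mathcal D^{\mu\nu}=\tfrac12{\rm tr}(\omega\gamma^\mu\Delta\gamma^\nu).\tag{3}$$
Here $\mathcal D$ is the gluon propagator in background Feynman gauge. The last relation holds because the operator $\Pi^2g_{\mu\nu}+2[\Pi_\mu,\Pi_\nu]$ on a vector $a^\nu$ becomes $\not\Pi^2$ on $\not a\,\omega$. In a loop, $M^2=\mu^2$ for massless fields and $M^2=m^2+\mu^2$ for the top.

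Define
$$D_a=\ell_a^2-M^2,\qquad \Theta_{ab}=\not\ell_a\not\ell_b-M^2,\qquad W_{ab}=\frac{\Theta_{a,a+1}\cdots\Theta_{b-1,b}}{D_a\cdots D_b},\qquad W_{aa}=\frac1{D_a},$$
$$g_{jj}=\frac{2e_j\cdot\ell_j}{D_{j-1}D_j},\qquad g_{ij}=M^2h_{ij},\qquad h_{ij}=\frac{[i|W_{i,j-1}|j]}{D_{i-1}D_j}\quad(i<j),$$
$$L_i=\ell_0+\sum_{a<i}\langle ai\rangle e_a,\qquad R_j=\ell_r+\sum_{b>j}\langle jb\rangle e_b .$$
For the empty word, $G=\Delta=1/D_0$ and $\Pi G=G\Pi=\ell_0/D_0$. For every other word,
$$G=-C\sum_{i\le j}g_{ij},\qquad \Pi G=\frac{A}{D_r}-C\sum_{i\le j}g_{ij}L_i,\qquad G\Pi=\frac A{D_0}-C\sum_{i\le j}g_{ij}R_j,\tag{4}$$
$$\Delta=-C\Big[\sum_j\frac{|j]\langle\eta|\ell_r+\ell_0|\eta\rangle[j|}{D_{j-1}D_j}+\sum_{i<j}h_{ij}\not L_i\not R_j\Big].\tag{5}$$

To prove (4), put $|Y_a]=W_{ar}\ell_r|\eta\rangle$ and $y_i=[iY_i]/D_{i-1}$. The matrix $\Theta=\Theta_{i-1,i}$ satisfies
$$\Theta\not\ell_i=D_i\not\ell_{i-1}-M^2\not k_i,\qquad \Theta=D_{i-1}+\not\ell_{i-1}\not k_i,\qquad \not\ell_{i-1}\Theta=D_{i-1}\not\ell_i+M^2\not k_i .$$
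Iterating these three relations gives, respectively,
$$y_i=\sum_{j\ge i}g_{ij},\qquad |Y_0]=\frac{\ell_r|\eta\rangle}{D_r}+\sum_iy_i\,\ell_i|i\rangle,\qquad \langle\eta|\ell_0|Y_0]=M^2\sum_iy_i .\tag{6}$$
Since $e_i\cdot e_j=0$ and $A(w)\cdot K_w=0$, the equation defining $G$ is
$$D_0G(w)=-\sum_k2\ell_0\cdot A(1\dots k)\,G(k+1\dots r).$$
By induction on $r$, its right side equals
$$C\Big[\sum_iy_i\langle\eta|\ell_0K_{0i}|i\rangle+\frac{\langle\eta|\ell_0\ell_r|\eta\rangle}{D_r}\Big]=C\Big[\langle\eta|\ell_0|Y_0]-\ell_0^2\sum_iy_i\Big]=-CD_0\sum_iy_i .$$
This proves the formula for $G$. The same telescoping turns a factor $\Pi$ on the left of $g_{ij}$ into $L_i$, and one on the right into $R_j$. This gives the rest of (4).

For (5), the telescoping on both sides yields
$$\not\Pi G\not\Pi=-C\sum_{i\le j}g_{ij}\not L_i\not R_j+\frac{\not\ell_0\not A}{D_0}+\frac{\not A\not\ell_r}{D_r}.$$
By (1), $\not L_j\not R_j=\ell_j|j\rangle\langle\eta|\ell_r-\ell_0|\eta\rangle\langle j|\ell_j$ on square spinors. The one-letter case of (6) and its transpose read
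$$g_{jj}\,\ell_j|j\rangle=\frac{\ell_{j-1}|\eta\rangle}{D_{j-1}}-\frac{\ell_j|\eta\rangle}{D_j}+\frac{M^2|j]}{D_{j-1}D_j},\qquad g_{jj}\langle j|\ell_j=\frac{\langle\eta|\ell_{j-1}}{D_{j-1}}-\frac{\langle\eta|\ell_j}{D_j}-\frac{M^2[j|}{D_{j-1}D_j}.$$
Summed over $j$, the differences cancel the two terms containing $A$. Division by $M^2$ gives (5).

The currents ending on the external quarks are the residues of (4) at $M=m$:
$$\phi(\alpha)=-C\,[1|W_{1r}\ell_r|\eta\rangle\quad(\ell_0=p),\qquad \bar\phi(\beta)=-C\,\langle\eta|\ell_0W_{0,r-1}|r]\quad(\ell_r=-\bar p),$$
$$P(\alpha)=(p+K_\alpha)\phi(\alpha)+\sum_{\alpha=\alpha'\alpha''}\phi(\alpha')A(\alpha''),\qquad \bar P(\beta)=-(\bar p+K_\beta)\bar\phi(\beta)+\sum_{\beta=\beta'\beta''}A(\beta')\bar\phi(\beta'').\tag{7}$$
For the empty word $\phi=\bar\phi=1$ and $A=0$. For a word containing all $n$ gluons we set $\phi=\bar\phi=0$, which amputates the external legs. The sums in (7) are kept in that case.

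*The top self-energy.* Let $a$ be the quantum gluon, with contraction $\langle aa\rangle=\mathcal D$. A subscript $t$ marks the top line in the loop. The two-point vertex is
$$\Gamma=-\kappa\,\big\langle\not a\,(\not\Pi+m)(\not\Pi^2-m^2-\mu^2)^{-1}\not a\big\rangle ,$$
where a term odd in the extra-dimensional momentum has integrated to zero.

The $\omega\omega$ block of the corrected quark propagator is $m(G_m-G_m\Xi G_m)$, with $G_m=(\Pi^2-m^2)^{-1}$ and $\Xi=m^{-1}\omega(\not\Pi+m)\Gamma(\not\Pi+m)\omega$. This block determines the amplitude, because $\bar u=\langle U|(\not p+m)/m$ and similarly for $v$. One amputates the scalar propagators and evaluates the result in $m^{-1}\langle U|\cdots|V\rangle$.

Chirality leaves four terms in $\Xi$. With (3) they combine as
$$-\Xi/\kappa=\big\langle\not\Pi\not aG_t\not a\not\Pi+\not\Pi\not aG_t\not\Pi\not a+\not a\not\Pi G_t\not a\not\Pi+m^2\not a\Delta_t\not a\big\rangle$$
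$$=\big\langle\{\not\Pi,\not a\}G_t\{\not\Pi,\not a\}-\not a\not a-\mu^2\not a\Delta_t\not a\big\rangle .\tag{8}$$
Write the left anticommutator as $2\Pi\cdot a-\tilde b$ and the right one as $2a\cdot\Pi+b$. Here $b=\gamma^\mu\gamma^\nu[\Pi_\mu,a_\nu]$, and $\tilde b$ has the Dirac matrices in reverse order.

Between angle spinors, (3) gives $\langle b\,a^\nu\rangle=G\not\Pi\gamma^\nu$. The adjoint $\Pi$ is antisymmetric, so
$$\langle\tilde b\,a^\nu\rangle=\gamma^\nu\gamma^\rho G\Pi_\rho,\quad \langle a^\nu b\rangle=-\gamma^\rho\gamma^\nu\Pi_\rho G,\quad \langle\tilde b\,b\rangle=-4(1+\mu^2G),\quad \langle\not a\not a\rangle=2\,{\rm tr}\,\Delta .\tag{9}$$

*Power counting.* We say that a function has weight at least $k$ if it is a sum of terms with $N$ distinct denominators and a $\mu$-independent numerator of degree at most $N-k$ in $\ell$. By the Feynman rules, $G$ has weight at least 1, while $\Pi G$ and $G\Pi$ have weight at least 0.

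The field strength term $\mathcal F=\not\Pi^2-\Pi^2$ is traceless and independent of $\ell$. Hence
$$\hat\Delta\equiv\Delta-G=-G\mathcal FG+G\mathcal FG\mathcal FG-\dots$$
has weight at least 2 and falls as $\ell^{-4}$. Its trace has weight at least 3 and falls as $\ell^{-6}$. The latter two bounds also hold for
$$h_{ij}=\frac{1}{D_{i-1}D_{j-1}D_j}\,\Big[i\Big|\prod_{c=i+1}^{j-1}\Big(1+\frac{\ell_{c-1}k_c}{D_{c-1}}\Big)\Big|j\Big].\tag{10}$$

An integral with a factor $\mu^2$ is $\epsilon$ times a higher-dimensional integral, which is infrared finite. It therefore vanishes as $\epsilon\to0$ unless it is ultraviolet divergent. In particular, the explicit $\mu^2$ terms of (8) and (9) combine to
$$\mu^2\big(4GG_t-\langle\not a\Delta_t\not a\rangle\big)=-\mu^2\big(2G\,{\rm tr}\hat\Delta_t+2G_t\,{\rm tr}\hat\Delta+O(\hat\Delta\hat\Delta_t)\big)=O(\mu^2\ell^{-8}),$$
and drop out.

*Renormalization.* The on-shell constants are $\delta m=\kappa T^aT^a\,m(3N_\epsilon+5)$ and $Z_2-1=-\delta m/m$ [10]. The mass counterterm adds $(\delta m/m)(\Pi^2-m^2)+2m\,\delta m$ to $\Xi$. An amputated tree line has one more vertex than propagators, so the first part gives $\delta m/m$ times the tree amplitude. This cancels $Z_2-1$, and only the constant $2m\,\delta m$ remains.

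Let $u$ and $v$ be the words on the gluon and top lines of the loop, and $\alpha$ and $\beta$ the words to its left and right. The two loop lines have left-end momenta $\ell$ and $q-\ell$, where $q=p+K_\alpha$. For a scalar $f$ and vectors $f_L,f_R$, put
$$\mathcal V(f,f_L,f_R)=4\langle UV\rangle\,P\cdot\bar P\,f-2\bar\phi\,\langle U|f_LP|V\rangle-2\phi\,\langle U|\bar Pf_R|V\rangle .$$
By (8) and (9), these four words contribute $-\kappa X/m$ times their colour factor, where
$$X=\int\Big\{\mathcal V(G,\Pi G,G\Pi)\,G_t+\langle UV\rangle\Big[2\,{\rm tr}(\omega P\hat\Delta\bar P)\,G_t+\phi\bar\phi\,\big(4\delta_uG_t-2\delta_v\,{\rm tr}\Delta\big)\Big]\Big\}$$
$$-\;\langle UV\rangle\phi\bar\phi\,m^2(6N_\epsilon+10)\,\delta_u\delta_v .\tag{11}$$
Here $G_t$ is evaluated on $v$ and the other propagators on $u$.

*Boxes and triangles.* For an integrand $I$, taken at $\mu=0$, and a set $S$ of its denominators, put $I_S=I\prod_{a\in S}D_a$. Define
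$$\mathcal R[I]=\sum_{|S|=4}\frac12\sum_\pm I_S(\ell_\pm)\int\frac1{\prod_SD_a}\;+\sum_{|S|=3}\frac12\sum_\pm\Big[I_S\Big(\ell_\parallel+zn_\pm+\frac{\lambda_S}{z}n_\mp\Big)\Big]_{z^0}\int\frac1{\prod_SD_a}.\tag{12}$$
In the first sum, $\ell_\pm$ are the two solutions of the quadruple cut. In the second, $n_\pm$ are the null directions orthogonal to the external momenta of the triangle. The triple cut fixes $\ell_\parallel$ and $\lambda_S$, and the expansion is at $z=\infty$. These are the coefficient formulae of [20,21], and the scalar integrals are known [22].

If $I$ has weight at least 3, then $\int I=\mathcal R[I]+O(\epsilon)$. At weight 2 the only additional terms are scalar bubbles. This is the power counting argument of [23] applied to the integrand reduction of [24], as follows.

Expressing the components of $\ell$ along the external momenta through denominators never lowers the weight. At weight 3 the reduction therefore ends with scalar integrals with at least three denominators, and with boxes linear in the transverse momentum. At weight 2 there are also scalar bubbles, triangles linear in the transverse momentum, and $\mu^2$ boxes. The transverse terms vanish both on integration and in (12), and the $\mu^2$ boxes are $O(\epsilon)$. Scalar integrals with five or more denominators equal their box part up to $O(\epsilon)$. No tadpoles or rational terms arise.

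Now split $G=G^s+M^2G^h$, where $G^h=-C\sum_{i<j}h_{ij}$. The following part of the integrand (11) has weight at least 3:
$$\mathcal Y=m^2\,\mathcal V(G,\Pi G,G\Pi)\,G^h_t+\langle UV\rangle\Big[2\,{\rm tr}(\omega P\hat\Delta\bar P)\,G_t+\phi\bar\phi\,\big(4m^2\delta_uG_t^h-2\delta_v\,{\rm tr}\hat\Delta\big)\Big].\tag{13}$$
It therefore integrates to $\mathcal R[\mathcal Y]$.

In the remaining terms, $\mu^2G^h$ survives only when it is not multiplied by a second line. From $\int\mu^2/(D_aD_bD_c)=\frac12$ and (10),
$$\int\mu^2G^h(w)=-\tfrac14\rho(w),\qquad \rho(w)=2C\sum_{i<j}[ij].\tag{14}$$
Also $\int g_{jj}=0$, while $\int1/D_0$ is $m^2(N_\epsilon+1)$ for the top and zero for the gluon. Only $\mathcal V(G^s,\Pi G^s,G^s\Pi)\,G_t^s$ is left to integrate.

*Two-point terms.* For one massless and one massive line, the scalar and vector two-point integrals are $B(q^2)$ and $q^\mu B_1(q^2)$, with
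$$B(s)=N_\epsilon+2+\frac{m^2-s}{s}\ln\frac{m^2-s-i0}{m^2},\qquad B_1(s)=\frac{(s-m^2)B(s)+m^2(N_\epsilon+1)}{2s}.$$
The function $H(s)=\frac12(s-m^2)(B(s)+1)$ satisfies $H'=B-B_1$.

First let $v$ be empty, with top denominator $D_t$. Along $u$ put $q_a=q+K_{0a}$, $s_a=q_a^2$ and $x_i=e_i\cdot q_i/k_i\cdot q_i$. For $\mathcal N$ of degree at most one in $\ell$, let $\mathcal N_a=\int\mathcal N/(D_aD_t)$. It is obtained by writing $\mathcal N$ in terms of $\ell_a$ and replacing $1\to B(s_a)$ and $\ell_a\to q_aB_1(s_a)$. Then
$$\Lambda_i[\mathcal N]\equiv-\int\frac{g_{ii}\,\mathcal N}{D_t}=x_i(\mathcal N_i-\mathcal N_{i-1})-\frac{H(s_i)-H(s_{i-1})}{s_i-s_{i-1}}\,(e_i-x_ik_i)\cdot\partial_\ell\mathcal N .\tag{15}$$

To see this, write $e_i=x_ik_i+\hat e$, so that $\hat e\cdot q_i=\hat e\cdot k_i=0$. The part along $k_i$ cancels a denominator and gives the first term. For the other part we use
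$$-\frac{2\hat e\cdot\ell_i}{D_{i-1}D_i}=\int_0^1dz\;\hat e\cdot\partial_\ell\,\frac1{(\ell_{i-1}+zk_i)^2-M^2}.\tag{16}$$
Integration by parts in $\ell$ gives $(\hat e\cdot\partial_\ell\mathcal N)\int_0^1dz\,(B_1-B)$. The argument of $B_1-B$ runs linearly from $s_{i-1}$ to $s_i$, which yields the second term.

By (4), the integrals of $G^s$, $\Pi G^s$ and $G^s\Pi$ against $1/D_t$ are
$$f=C\sum_i\Lambda_i[1],\qquad f_L=A(u)B(s_r)+C\sum_i\Lambda_i[L_i],\qquad f_R=A(u)B(s_0)+C\sum_i\Lambda_i[R_i].\tag{17}$$
For empty $u$ they are $f=B(q^2)$ and $f_L=f_R=qB_1(q^2)$.

Equation (16) also holds with $e_j$ in place of $\hat e$. A nonempty word $v$ on the top line therefore acts on these functions of $q$ as
$$(\mathcal O_vf)(q)=C(v)\sum_{j\in v}\int_0^1dz\;(e_j\cdot\partial f)\big(q+K_{0,j-1}+zk_j\big),\qquad \mathcal O_\emptyset=1,\tag{18}$$
with $K_{0,j-1}$ taken along $v$. The endpoint singularities at $s_a=m^2$ are integrable uniformly for small $\epsilon$, so the expansion in $\epsilon$ commutes with the integration.

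The integrand of (18) is a sum of rational functions of $z$ with linear factors in the denominator, each multiplied by 1 or by $\ln(m^2-s_a)$, where $s_a$ is linear in $z$. Partial fractions thus give only rational terms, logarithms and dilogarithms.

*Closed loops.* The remaining diagrams join the top current to a closed loop by one tree propagator $\mathcal D$. A complex scalar loop has the variation $-(16\pi^2)^{-1}{\rm tr}(\delta A\cdot\mathcal J)$, up to the factor $(4\pi)^\epsilon\Gamma(1+\epsilon)$, where $\mathcal J=\int(\Pi G+G\Pi)$.

By (3), each chiral block of ${\rm Tr}\ln(\not\Pi^2-M^2)$ has twice the variation of ${\rm Tr}\ln(\Pi^2-M^2)$. A quark therefore counts as $-2$ complex scalars. The vector operator consists of two such blocks, since the field strength variation of the other chirality drops out of the trace. Gluon and ghost together count as $2-1=1$ complex scalar.

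Equation (16) gives $\int g_{jj}(L_j+R_j)=2e_j\int1/D_0$. These terms cancel those containing $A$ in (4), so
$$\mathcal J(w)=-C\sum_{i<j}\int M^2h_{ij}(L_i+R_j).$$
For the $\mu^2$ part, only the terms of order zero and one in the product (10) are ultraviolet divergent. With $\int\mu^2\ell^\mu\ell^\nu/(D_aD_bD_cD_d)=g^{\mu\nu}/12$, the massless loop is
$$\mathcal J_0^\mu=-C\sum_{i<j}\Big\{\frac{[ij]}2\Big(L_i+R_j-\frac23(\ell_{i-1}+\ell_{j-1}+\ell_j)\Big)^\mu+\frac16[i|\gamma^\mu K_{i,j-1}|j]\Big\}.\tag{19}$$
The loop momentum cancels in this expression, which is a form of the one-loop current of [13].

The $m^2$ part has weight at least 2, so its bubbles are also needed. Iterating $\Theta_{ac}\Theta_{cb}=D_c\Theta_{ab}-M^2\not K_{ac}\not K_{cb}$ gives
$$W_{ab}=\frac{\Theta_{ab}}{D_aD_b}-M^2\sum_{a<c<b}\frac{\not K_{ac}\not k_{c+1}W_{c+1,b}}{D_aD_c}.$$
At $\mu=0$ the sum contributes to $h_{ij}$ with weight at least 5. Bubbles therefore occur only on the cuts $D_a=D_b=0$ with $a\in\{i-1,i\}$ and $b\in\{j-1,j\}$.

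Put $K=K_{ab}$, assume $K^2\neq0$, and send $\ell$ to infinity on the cut along $\langle\lambda|\gamma^\mu K|\lambda\rangle$. Then
$$D_aD_b\,h_{ij}(L_i+R_j)^\mu\to(-1)^{a+b+i+j}\frac{\langle\lambda|\gamma^\mu K|\lambda\rangle}{\langle\lambda i\rangle\langle\lambda j\rangle}.$$
The two poles come from transverse triangles, which contribute multiples of $\langle\lambda|K|i]/\langle\lambda i\rangle$ and $\langle\lambda|K|j]/\langle\lambda j\rangle$. The constant left after subtracting them is the bubble coefficient. By the Schouten identity it is
$$c^\mu_{ij;ab}=(-1)^{a+b+i+j}\frac{K^2}{\langle ij\rangle}\Big(\frac{k_j^\mu}{k_j\cdot K}-\frac{k_i^\mu}{k_i\cdot K}\Big).$$

The bubbles with $b-a=1$ all equal the one at zero momentum. Their total coefficient is fixed by the ultraviolet convergence of the integral. With $\tilde B(s)=-\int_0^1dz\,\ln[1-z(1-z)s/m^2-i0]$, the top loop is
$$\mathcal J_m=\mathcal J_0-m^2C\sum_{i<j}\Big\{\mathcal R\big[h_{ij}(L_i+R_j)\big]+\sum_{\substack{a=i-1,i;\;b=j-1,j\\ b-a\ge2}}c_{ij;ab}\,\tilde B(K_{ab}^2)\Big\}.\tag{20}$$

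## 3. Results

The tree amplitude is the double residue of (4). With $\ell_0=p$ and $M=m$ it takes the known form [12]
$$\mathcal M^{(0)}=\sum_{|w|=n}T^w\,m\langle UV\rangle\,C(w)\,[1|W_{1,n-1}|n].$$

Collecting the terms of Section 2 gives our main result. **For every $n\ge2$, the one-loop amplitude with the top mass and field renormalized on shell is**
$$\boxed{\begin{aligned}\mathcal M^{(1)}=&-\frac\kappa m\sum_{\alpha,u,v,\beta}T^\alpha T^aT^vT^bT^\beta\,(\mathbf T^u)_{ab}\;X(\alpha,u,v,\beta)\\&-\frac\kappa m\sum_{\alpha,u,w,\beta}T^\alpha T^aT^\beta\,(\mathbf T^u)_{ab}\,\langle U|\bar\phi\,P\gamma_\mu+\phi\,\gamma_\mu\bar P|V\rangle\,\mathcal D^{\mu\nu}(u)\,J^b_\nu(w)+O(\epsilon),\end{aligned}}\tag{21}$$
where
$$X=\mathcal V(\mathcal O_vf,\mathcal O_vf_L,\mathcal O_vf_R)+\langle UV\rangle\phi\bar\phi\,\big[\delta_v\rho(u)-\delta_u\rho(v)-2m^2(N_\epsilon+3)\delta_u\delta_v\big]+\mathcal R[\mathcal Y],\tag{22}$$
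$$J^b(w)=\big[{\rm Tr}(\mathbf T^b\mathbf T^w)-2n_l\,{\rm tr}(T^bT^w)\big]\mathcal J_0(w)-2\,{\rm tr}(T^bT^w)\,\mathcal J_m(w).\tag{23}$$

Each sum runs over all distributions of the $n$ gluons into four ordered words. Words may be empty, except that $|w|\ge2$. In the second sum, $\mathcal D(u)$ is given by (3) and (5) with $M=0$ and $\ell_0=-K_u-K_w$. The other ingredients are (7), (12)–(15) and (17)–(20).

Gluon field and coupling renormalization, for the $\overline{\rm MS}$ coupling with the top decoupled, adds the standard term [10]
$$-n\kappa\Big[\frac{11N_c-2n_l}{3\epsilon}-\frac{N_c}3\Big]\mathcal M^{(0)} .$$

Three properties follow for all $n$:

- The dependence of (21) on $n_l$ is rational.
- No two-point function with two massless propagators occurs.
- At leading colour $v$ is empty, so the integrals (18) are absent. The first sum then has $(n+1)(n+2)/2$ terms for each gluon ordering.

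As a check we work out $n=2$, where the choice $\langle\eta|p|1]=0$ shortens the algebra. Put $q=p+k_1$, $K=k_1+k_2$ and $d=2p\cdot k_1$. The ordered tree amplitude is $A_0=m\langle UV\rangle[12]/(\langle12\rangle d)$.

At leading colour the triangles cancel in the sum over words, and $\sum\mathcal R[\mathcal Y]=-2m^2[12]^2\langle UV\rangle I_4$. Here $I_4$ is the scalar box with one massive line. The coefficient of $2\kappa N_cT^{a_1}T^{a_2}$ in (21) is
$$\begin{aligned}&m\langle UV\rangle[12]^2I_4-\frac{m[12]}{\langle12\rangle d^2}\big(2q^2\langle UV\rangle-\langle U|qK|V\rangle\big)\big[B(q^2)-B(m^2)\big]-A_0B(m^2)\\&-\frac{[12]\big(d\langle UV\rangle+\langle U|qK|V\rangle\big)}{2m\langle12\rangle d}+\frac{d\langle UV\rangle+\langle U|k_1k_2|V\rangle}{3m\langle12\rangle^2}.\end{aligned}\tag{24}$$
Undoing the top field renormalization replaces the third term by $\frac12A_0[B(m^2)-1]$. The result then agrees term by term with Eq. (18) of [9], with the sign of the tree amplitude fixed by the double pole, Eq. (50) of [10].

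For the top loop, (20) gives
$$\mathcal J_m(12)=\frac{[12]}{\langle12\rangle}(k_1-k_2)\Big[\frac16+m^2I_3+\frac{2m^2}{K^2}\tilde B(K^2)\Big],$$
where $I_3$ is the scalar triangle with three massive lines. This is the combination found in Eq. (20) of [9].

The subleading-colour terms with empty $u$ test the operator (18). They give the second term of (24) again and the fourth with opposite sign, as in Eq. (19) of [9]. All these comparisons are analytic, and no numerical evaluation has been made.

## 4. Summary

Equations (21)–(23) give the complete one-loop amplitude for a massive quark pair and any number of equal-helicity gluons. The box and triangle coefficients are cut values of explicit rational functions. All other terms are explicit, apart from the elementary one-fold integrals (18) that appear beyond leading colour.

For $gg\to t\bar tgg$, the result and its parity image cover two of the sixteen gluon helicity configurations, with all top spins and full colour. To our knowledge, these amplitudes were previously known analytically only up to three gluons. A complete NLO cross section also needs the other helicities and the light-quark channels, which still rely on numerical methods such as those of [5–7].
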